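\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ae}{\mathit{Ae}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\nnext}{\mathrm{next}}
\newcommand{\cin}{\mathrel{\dot\in}}
\newcommand{\start}{\mathord{\triangleright}}

\title{The range of the B\"uchi-Elgot-Trakhtenbrot theorem\\ for automata with storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
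\maketitle

\begin{abstract}
Engelfriet and Vogler characterized the languages of automata with MSO graph storage by a fragment of MSO logic on string-like graphs. We extend their theorem to every storage type whose set of behaviours is recursively enumerable, a condition that is also necessary. We also enlarge the logic: its only remaining restriction is that set variables range over unions of configurations, and unrestricted first-order logic defines the same languages. That last restriction cannot be dropped. For every MSO graph storage type, unrestricted counting MSO logic defines either only regular languages or all recursively enumerable languages, and the same holds without counting if the graphs are orderable or sparse. Moreover, we prove that (i)~a storage type is MSO-expressible if and only if it is computable, and (ii)~for other definable ways of extending strings to graphs, the same unrestricted logics define either only multiple context-free languages or all recursively enumerable languages.
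\end{abstract}

\section{Introduction}

Pushdowns, stacks, iterated pushdowns, counters, and queues have all been used as the memory of a nondeterministic one-way automaton. Each of them is a \emph{storage type}: a set of configurations, one of them initial, on which finitely many instructions act as binary relations. The instruction sequences of a storage type $S$ that can be executed from the initial configuration are its \emph{behaviours}. Their set $\cB(S)$ determines the class $S$-REC of languages accepted by automata with storage~$S$.

For automata without storage, the B\"uchi-Elgot-Trakhtenbrot theorem \cite{buc60,elg61,tra61} (BET-theorem) identifies acceptance with definability in monadic second-order (MSO) logic. Lautemann, Schwentick, and Th\'erien \cite{lst94} obtained an analogue for pushdown automata by adding a matching to the string; their formulas may be taken from MSO logic or from first-order (FO) logic. Engelfriet and Vogler \cite{ev20} extracted the following scheme. One looks for an MSO-definable set $\mathcal G$ of graphs, each of which extends a string $\pi(g)$, such that the $S$-recognizable languages are precisely the sets
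\begin{equation}\label{eq:scheme}
\{\pi(g)\mid g\in\mathcal G,\ g\models\varphi\},
\end{equation}
where $\varphi$ is a closed formula. An earlier theorem \cite{vdh16} applies to all storage types, but its set $\mathcal G$ need not be definable.

The main theorem of \cite{ev20} realizes this scheme with \emph{string-like graphs}, whose components are the successive configurations of a run. It has two limitations. First, $S$ must be an \emph{MSO graph storage type}, or be isomorphic to one, in which case $S$ is called \emph{MSO-expressible}. Three sufficient conditions for this are given in \cite{ev20}, and the extent of the notion is left open. Second, $\varphi$ must belong to a special logic $\MSOL(S,A)$. This logic has no direct access to the nodes and edges of a configuration, and its set variables range in effect over unions of components.

In this paper we investigate how far the two limitations can be removed. Let $\MSOL^+(S,A)$ be the extension of $\MSOL(S,A)$ by all first-order atomic formulas of the graphs. Our positive results are the following.
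\begin{itemize}
\item A storage type is MSO-expressible if and only if it is isomorphic to one with decidable instructions on numbered configurations (cf.\ Theorem~\ref{thm:computable}). This answers two questions from the Conclusion of~\cite{ev20} (cf.\ Corollary~\ref{cor:examples}).
\item If $\cB(S)$ is recursively enumerable, then there is an MSO graph storage type $S'$ for which each of $\MSOL(S',A)$, $\MSOL^+(S',A)$, and unrestricted FO logic defines exactly the $S$-recognizable languages. The hypothesis is necessary (cf.\ Theorem~\ref{thm:bet}).
\end{itemize}
Thus, with arbitrary FO formulas, scheme~\eqref{eq:scheme} is realized for every storage type for which it can be. With arbitrary set quantifiers it almost never is. We prove the next two results for MSO logic with modulo counting in general, and for MSO logic itself when the graphs are sparse or have a definable linear order. The latter covers the graphs used in \cite{ev20} for stacks, automatic storage types, and iterated pushdowns.
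\begin{itemize}
\item On the string-like graphs of an MSO graph storage type, the unrestricted logic defines either only regular languages or all recursively enumerable languages (cf.\ Theorem~\ref{thm:dichotomy}).
\item On any definable set of extended strings in which the input letters can be changed freely, it defines either only multiple context-free languages or all recursively enumerable languages. If it defines a nonregular language, then it defines the copy language or the language of marked palindromes (cf.\ Theorem~\ref{thm:trichotomy}).
\end{itemize}
Consequently, no such set of graphs gives an unrestricted BET-theorem for one counter, for stacks, or for $n$-iterated pushdowns with $n\ge2$.

The closest work on the positive side is Engelfriet's theorem \cite{eng21} that MSO formulas compute exactly the recursively enumerable graph relations when auxiliary nodes are allowed. The instructions of an MSO graph storage type have no auxiliary nodes. We use the same classical simulation of Turing machines on grids, and put the grid into the configuration. Padding of this kind is familiar from polynomial-time presentations of computable structures \cite{cr91}.

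On the negative side, it was noticed in \cite{ev20} that the string-like graphs used there for the pushdown contain grids. Graphs of unbounded width lead to undecidable satisfiability \cite{see91,co07}, and graphs of bounded width lead to multiple context-free languages \cite{eh91,wei92,abssz25}. These facts do not determine the definable languages, because a large grid may have no connection with the input string. We establish that connection with a form of Tutte's linking theorem for cut-rank (cf.\ \cite{oum05}), using parity to express linear algebra as in \cite{co07}. For logics restricted by their quantifier prefix, a dichotomy between regular and hard languages was proved in \cite{egg00}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and r.e.\ for recursively enumerable. For an alphabet $A$ we let $\Ae=A\cup\{e\}$, where the new symbol $e$ stands for the empty string, and $\mu_e$ is the homomorphism that erases~$e$.

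\subsection{Graphs and Logic}

A graph over $(\Sigma,\Gamma)$ is finite, nonempty, directed, and loop-free, with node labels in $\Sigma$ and edge labels in $\Gamma$. FO logic has the atomic formulas $\lab_\sigma(x)$, $\edge_\gamma(x,y)$, and $x=y$. MSO logic adds variables for sets of nodes, and CMSO logic further adds the atomic formulas $|X|\equiv0\pmod p$. Free set variables whose values we may choose are called \emph{parameters}. For transductions and clique-width we refer to \cite{ce12}.

The \emph{$q$-type} of a graph with coloured nodes is the set of closed formulas of quantifier depth at most $q$, and with moduli at most $q$, that it satisfies. For fixed labels and colours there are finitely many $q$-types. A \emph{table} is a set of triples $(c,\gamma,c')$, where $c,c'$ are colours and $\gamma$ is an edge label. To \emph{glue} two graphs with disjoint sets of colours, we take their disjoint union and, for each triple $(c,\gamma,c')$ of the table, add a $\gamma$-edge from every $c$-node of one graph to every $c'$-node of the other. The following composition theorem holds for MSO and CMSO logic \cite[Chapter~5]{ce12}.

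\begin{proposition}\label{pro:glue}
The $q$-type of a glued graph is determined by the table and the $q$-types of its two parts.
\end{proposition}

For a string $z$ of length $N\ge1$, the \emph{square} $\sq(z)$ has the nodes $[N]\times[N]$, an $\mathsf h$-edge from $(a,b)$ to $(a+1,b)$, and a $\mathsf v$-edge from $(a,b)$ to $(a,b+1)$. The nodes $(1,1),\dots,(N,1)$ form its first row and are labeled by the letters of $z$. All other nodes are labeled~$*$. The set of squares over a fixed alphabet is MSO-definable \cite[Section~5.2]{ce12}.

Our Turing machines are deterministic and have one tape, infinite to the right, with the head initially on cell~1. A computation of fewer than $N$ steps can be written on a square of side $N$, one configuration per row, by means of a fixed number of node sets. Hence:

\begin{observation}\label{obs:square}
On squares of side $N$, MSO formulas can describe the first $N-1$ steps of a fixed Turing machine on any tape contents that are definable in the first row.
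\end{observation}

\subsection{Storage Types and String-like Graphs}

We recall the notions of \cite{ev20}. A \emph{storage type} $S=(C,c_{\mathrm{in}},\Theta,m)$ has a set $C$ of configurations, $c_{\mathrm{in}}\in C$, a finite set $\Theta$ of instructions, and a relation $m(\theta)\subseteq C\times C$ for each $\theta\in\Theta$. A string $\theta_1\cdots\theta_n$ is in $\cB(S)$ if there are $c_0=c_{\mathrm{in}},c_1,\dots,c_n$ with $(c_{i-1},c_i)\in m(\theta_i)$ for all $i\in[n]$.

An \emph{$S$-automaton} over $A$ is a finite automaton with transitions $(q,\alpha,\theta,q')$, where $\alpha\in\Ae$ and $\theta\in\Theta$. It accepts the strings read along those paths from an initial to a final state whose instructions form a behaviour. Thus $L\subseteq A^*$ is \emph{$S$-recognizable} if and only if, for some regular $R\subseteq(\Ae\times\Theta)^*$,
\begin{equation}\label{eq:rec}
L=\{\mu_e(\alpha_1\cdots\alpha_n)\mid(\alpha_1,\theta_1)\cdots(\alpha_n,\theta_n)\in R,\ \theta_1\cdots\theta_n\in\cB(S)\}
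\end{equation}
\cite[Lemma~2.5]{ev20}. The language $\cB(S)$ is prefix-closed and $S$-recognizable.

A \emph{pair graph} consists of two graphs $g_1,g_2$ over $(\Sigma,\Gamma)$, a $\nu$-edge from each node of $g_1$ to each node of $g_2$ (with $\nu\notin\Gamma$), and arbitrary \emph{intermediate} $\Gamma$-edges between $g_1$ and $g_2$. In an \emph{MSO graph storage type}, $C$ is an MSO-definable set of graphs over $(\Sigma,\Gamma)$, and the instructions are closed MSO formulas that define pairwise disjoint sets of pair graphs. The relation $m(\theta)$ consists of the pairs $(g_1,g_2)$ obtained from the models of~$\theta$.

Let $S$ be such a storage type. A \emph{string-like graph} is a graph $g$ over $(\Sigma,\Gamma\cup\Ae)$ whose nodes are partitioned into nonempty \emph{components} $V_1,\dots,V_{n+1}$ such that
\begin{itemize}
\item for some $\alpha_1,\dots,\alpha_n\in\Ae$, the set of $\Ae$-edges is $\bigcup_{i\in[n]}V_i\times\{\alpha_i\}\times V_{i+1}$,
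\item every $\Gamma$-edge lies within a component or joins consecutive components, and
\item $V_1$ induces the initial configuration.
\end{itemize}
Its \emph{trace} is $\tr(g)=\alpha_1\cdots\alpha_n$. Its \emph{$i$th step} is the pair graph induced by $V_i\cup V_{i+1}$, with $\alpha_i$ renamed to $\nu$. We call $g$ \emph{valid} if every step satisfies some instruction; this is the condition $\mathrm{beh}$ of \cite{ev20}. The valid graphs form an MSO-definable set \cite[Observations~4.1 and~5.3]{ev20}.

The logic $\MSOL(S,A)$ has the Boolean connectives, node and set quantifiers, and three kinds of atomic formulas:
\begin{itemize}
\item $\edge_\alpha(x,y)$ for $\alpha\in\Ae$;
\item $x\cin X$, true if $X$ meets the component of $x$ (written with a euro sign in \cite{ev20});
\item $\nnext(\theta,x,y)$, true if $x\in V_i$ and $y\in V_{i+1}$ for some $i$ such that the $i$th step satisfies $\theta$.
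\end{itemize}
We define $\MSOL^+(S,A)$ by also allowing $\lab_\sigma(x)$, $\edge_\gamma(x,y)$, and $x=y$, for all $\sigma\in\Sigma$ and $\gamma\in\Gamma$. It contains FO logic, and replacing $\cin$ by $\in$ would give it the full power of MSO logic.

In each of these logics, a closed formula $\varphi$ \emph{defines over $S$} the language
\[
\{\mu_e(\tr(g))\mid g\text{ is valid and }g\models\varphi\}.
\]
This language is r.e., since graphs can be enumerated and formulas evaluated.

\begin{proposition}[{\cite[Theorem~6.4]{ev20}}]\label{pro:ev}
For an MSO graph storage type $S$, the $S$-recognizable languages over $A$ are the $\MSOL(S,A)$-definable ones.
\end{proposition}

\section{MSO-Expressible Storage Types}

We first determine to which storage types Proposition~\ref{pro:ev} applies up to isomorphism. A storage type is \emph{computable} if it is isomorphic to one whose set of configurations is $\{1,2,\dots\}$ or some $[c]$, and whose relations $m(\theta)$ are decidable.

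\begin{theorem}\label{thm:computable}
A storage type is MSO-expressible if and only if it is computable.
\end{theorem}

\begin{proof}
The configurations of an MSO graph storage type can be listed effectively and without repetition. Its relations are decidable, because two given graphs have only finitely many pair graphs. So it is computable.

Conversely, let $C$ be $\{1,2,\dots\}$ or $[c]$, and let every $m(\theta)$ be decidable. Take a Turing machine $M$ whose input $(i,j)$ is given by marking cell $i$ on one track and cell $j$ on another, and which halts in a state that names the set $\{\theta\mid(i,j)\in m(\theta)\}$. For $n\in C$, let $N(n)$ be the least $N\ge n$ such that $M$ halts in fewer than $N$ steps on all inputs in $[n]\times[n]$. We represent $n$ by
\[
g_n=\sq\bigl(\natural^{\,n}\,\#^{N(n)-n}\bigr).
\]
These graphs are pairwise nonisomorphic. A square $\sq(\natural^n\#^{N-n})$ with $n\in C$ equals $g_n$ if and only if $M$ halts in fewer than $N$ steps on all inputs in $[n]\times[n]$ and, moreover, $N=n$ or one of these computations has exactly $N-1$ steps. An input is a pair of $\natural$-labeled nodes. Hence $\{g_n\mid n\in C\}$ is MSO-definable by Observation~\ref{obs:square}.

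For $\theta\in\Theta$ and $i,j\in C$, let $h(\theta,i,j)$ be the pair graph of $g_i$ and $g_j$ whose intermediate edges are the $\theta$-labeled edges from node $(a,1)$ of $g_i$ to node $(a,1)$ of $g_j$, for $a\le\min\{i,j\}$. The set of these graphs is MSO-definable: the intermediate edges must form an isomorphism between initial segments of the two $\natural$-labeled paths, and one segment must be the whole path.

In the graph with the larger index, both $i$ and $j$ can now be located in the first row. One is the last $\natural$-node and the other is the last node incident with an intermediate edge. That square is large enough for the computation of $M$ on $(i,j)$. So an MSO formula defines $\{h(\theta,i,j)\mid(i,j)\in m(\theta)\}$. For distinct $\theta$ these sets are disjoint, as their intermediate edges have distinct labels. The formulas are therefore the instructions of an MSO graph storage type, and $n\mapsto g_n$ is the required isomorphism.
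\end{proof}

\begin{corollary}\label{cor:examples}
There is a storage type with $C=\mathbb N$ and r.e.\ relations that is not MSO-expressible. There is an MSO-expressible storage type that is not isomorphic to an automatic one.
\end{corollary}

\begin{proof}
In both examples, $0$ is initial and one instruction is the successor relation. In the first, the other instruction is the identity on the halting set. In a copy with decidable relations we could find the image of $n$ by searching for $n$ successive successors, and so decide the halting problem.

In the second, the other instruction is $\{(n,t)\mid\text{machine $n$ halts within $t$ steps}\}$. This storage type is computable and has an undecidable FO theory, whereas automatic structures have decidable FO theories \cite{kn95}.
\end{proof}

\section{The BET-Theorem for Enumerable Storage Types}\label{sec:bet}

We call $S$ \emph{enumerable} if $\cB(S)$ is r.e. This includes all storage types with $C=\mathbb N$ and r.e.\ relations. By Corollary~\ref{cor:examples}, it is a strictly weaker condition than MSO-expressibility.

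Let $S$ be enumerable, with instruction set $\Theta$. We construct an MSO graph storage type $S'$ whose configurations record the instructions executed so far. The record contains two kinds of padding. The symbols $\natural$ are free, and let an FO formula keep track of a state. The symbols $\#$ provide room to verify that the instructions form a behaviour. They are forced to be so numerous that a formula can count them only in a bounded initial part of a run.

Let $\Omega=\Theta\cup\{\start,\natural,\#\}$. Take a Turing machine $M$ that halts on $u\in\Omega^+$ if and only if the symbols of $\Theta$ in $u$ form a behaviour of $S$, and that always makes at least $2|u|$ steps. Write $z\to_\theta z'$ if
\[
z'=z\,\theta\,\natural^s\#^k\ \text{ for some $s,k\ge0$, and $M$ halts on $z\,\theta\,\natural^s$ in fewer than $|z'|$ steps.}
\]
In that case $|z'|>2(|z'|-k)$, and so
\begin{equation}\label{eq:long}
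|z'|<2k.
\end{equation}

The configurations of $S'$ are the squares $\sq(z)$ with $z\in\Omega^+$, and $\sq(\start)$ is initial. For each $\theta\in\Theta$ there is an instruction $\theta'$. Its models are the pair graphs of $\sq(z)$ and $\sq(z')$ with $z\to_\theta z'$ whose intermediate edges are the $\theta$-labeled edges from $(a,1)$ to $(a,1)$, for $a\le|z|$. This is an MSO condition. The intermediate edges must map the first row of $\sq(z)$ isomorphically onto an initial segment of the first row of $\sq(z')$, the rest of that row must be in $\theta\natural^*\#^*$, and Observation~\ref{obs:square} handles $M$. The edge labels make the instructions mutually exclusive. Since $k$ can be arbitrarily large, $S'$ has the same behaviours as $S$, up to renaming $\theta$ to $\theta'$. Hence $S'\text{-REC}=S\text{-REC}$.

A \emph{protocol} is a string
\[
\zeta=\start\,(\alpha_1,\theta_1)\,\natural^{s_1}\#^{k_1}\cdots(\alpha_n,\theta_n)\,\natural^{s_n}\#^{k_n}
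\]
with $\alpha_i\in\Ae$, such that the strings $z_0=\start$ and $z_i=z_{i-1}\theta_i\natural^{s_i}\#^{k_i}$ satisfy $z_{i-1}\to_{\theta_i}z_i$ for all $i\in[n]$. It determines a valid string-like graph $g(\zeta)$ with components $\sq(z_0),\dots,\sq(z_n)$ and trace $\alpha_1\cdots\alpha_n$. Every valid graph over $S'$ is of this form.

\begin{lemma}\label{lm:fo}
Every $S$-recognizable language is FO-definable over $S'$.
\end{lemma}

\begin{proof}
Take an $S$-automaton with state set $[r]$. For $i\ge1$, the component $\sq(z_i)$ of $g(\zeta)$ has exactly one node that has a label in $\Theta$ and no incoming intermediate edge. Its label is $\theta_i$, and it is followed in its row by a block of exactly $s_i$ symbols $\natural$. So for fixed $\theta$ and $s\in[r]$, an FO formula can say of a component that $\theta_i=\theta$ and $s_i=s$.

Hence an FO formula can require that $(s_{i-1},\alpha_i,\theta_i,s_i)$ is a transition for all $i\in[n]$ and that $s_n$ is final, where $s_0$ is some initial state. Every valid model of this formula gives an accepting run. Every accepting run gives a valid model, by choosing $k_1,k_2,\dots$ large enough, in that order.
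\end{proof}

\begin{lemma}\label{lm:plus}
Every $\MSOL^+(S',A)$-definable language is $S$-recognizable.
\end{lemma}

\begin{proof}
Let $\varphi$ define $L$. We first translate $\varphi$ into a formula on linearly ordered strings. Call a position of a protocol $\zeta$ a \emph{marker} if its letter is neither $\natural$ nor $\#$. The nodes of $g(\zeta)$ correspond to the triples $(p,a,b)$ of positions in which $p$ is a marker and $a,b$ precede the next marker, if there is one. Here $p$ selects the component and $(a,b)$ are the coordinates in its square.

Equality, node labels, and $\mathsf h$- and $\mathsf v$-edges are FO-definable on such triples. The formulas $\edge_\alpha$ and $\nnext(\theta',\cdot,\cdot)$ hold between $(p,a,b)$ and $(p',a',b')$ if and only if $p'$ is the marker following $p$ and carries $\alpha$ or $\theta$, respectively. For an intermediate $\theta$-edge we require in addition that $a=a'$ and $b=b'=1$. A set variable of $\varphi$ matters only through the components that it meets, so it becomes a set of markers. We obtain an MSO formula $\psi$, all of whose set quantifiers range over sets of markers, such that $g(\zeta)\models\varphi$ if and only if $\zeta\models\psi$, for every protocol $\zeta$.

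Let $q$ be the quantifier depth of $\psi$ and $t=2^q$. We claim that, on arbitrary strings, lengthening a block of at least $t$ symbols $\#$ does not change the truth of $\psi$. In the $q$-round Ehrenfeucht-Fra\"\i ss\'e game with set moves restricted to markers, Duplicator copies all set moves and all points outside the block. Inside the block she uses the usual winning strategy for two linear orders of size at least $2^q$. This proves the claim.

Let $F$ be the finite set of protocols of length less than $2t$, and let
\[
H=\bigl((\Ae\times\Theta)\,\natural^*\,\#^t\#^*\bigr)^*.
\]
By the classical BET-theorem, $R_0=\{\zeta\in FH\mid\zeta\models\psi\}$ is regular. So is the language $R$ obtained from $R_0$ by erasing $\start$, $\natural$, and $\#$. We show that $L$ and $R$ satisfy \eqref{eq:rec}.

Every protocol belongs to $FH$: cut it after the last block with $k_i<t$, or after $\start$ if there is none, and use \eqref{eq:long}. Its instructions form a behaviour. This gives the inclusion from left to right.

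For the other inclusion, let $\zeta\in R_0$ and suppose that its instructions form a behaviour. We lengthen the $\#$-blocks of its $H$-part one by one, from left to right, until each is long enough for the corresponding computation of $M$. These computations halt because $\cB(S)$ is prefix-closed. The result is a protocol with the same markers, and it satisfies $\psi$ by the claim.
\end{proof}

\begin{theorem}\label{thm:bet}
Let $S$ be a storage type. If $S$ is enumerable, then there is an MSO graph storage type $S'$ such that, for every alphabet $A$ and every $L\subseteq A^*$, the following are equivalent:
\begin{enumerate}
\item $L$ is $S$-recognizable;
\item $L$ is FO-definable over $S'$;
\item $L$ is $\MSOL(S',A)$-definable;
\item $L$ is $\MSOL^+(S',A)$-definable.
\end{enumerate}
If $S$ is not enumerable, then there is no MSO graph storage type $S'$ for which \textup{(1)} is equivalent to any of \textup{(2)--(4)}.
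\end{theorem}

\begin{proof}
Statement (1) implies (2) by Lemma~\ref{lm:fo}, and it implies (3) by Proposition~\ref{pro:ev}. Each of (2) and (3) implies (4), and (4) implies (1) by Lemma~\ref{lm:plus}. The last assertion holds because $\cB(S)$ is $S$-recognizable and all definable languages are r.e.
\end{proof}

\section{Frames and Cuts}

We now prepare the study of unrestricted set quantifiers, in a setting that includes string-like graphs as well as other extensions of strings.

\subsection{Frames}

A \emph{frame} is a graph over $(\Sigma,\Gamma\cup\{e\})$ whose set of $e$-edges is $\bigcup_{i\in[n]}V_i\times\{e\}\times V_{i+1}$, for pairwise disjoint nonempty node sets $V_1,\dots,V_{n+1}$. These sets need not cover the graph, and the $\Gamma$-edges are arbitrary. For $i\in[n]$, the nodes of $V_i$ are \emph{at position $i$}. We write $V_{\le i}$ and $V_{>i}$ for the corresponding unions.

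For a set $\cK$ of frames, $\cK[A]$ consists of the graphs obtained from them by choosing any trace $\alpha_1\cdots\alpha_n\in\Ae^*$ and relabeling the $e$-edges that leave $V_i$ by $\alpha_i$. If $\cK$ is definable, then so is $\cK[A]$. A formula about frames is read in $\cK[A]$ by treating every $\Ae$-edge as an $e$-edge. A closed formula $\varphi$ \emph{defines over $\cK$} the language $\{\mu_e(\tr(g))\mid g\in\cK[A],\ g\models\varphi\}$. Validity does not depend on the letters of the trace. So the valid graphs over an MSO graph storage type $S$ form a set $\cK_S[A]$, where $\cK_S$ is an MSO-definable set of frames.

We call $\cK$ \emph{orderable} if one MSO formula with parameters defines a linear order on the nodes of each of its graphs. We call it \emph{sparse} if, for some $d$, any $N$ nodes of any of its graphs span at most $dN$ $\Gamma$-edges. On orderable graphs, parity is expressible in MSO logic. On sparse graphs, MSO logic can encode sets of $\Gamma$-edges by tuples of node sets, with the help of parameters \cite{cou03}, \cite[Section~9.4]{ce12}. A logic $\cL$ is \emph{admissible} for $\cK$ if $\cK$ is $\cL$-definable and
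\begin{center}
$\cL$ is CMSO, \quad or \quad $\cL$ is MSO and $\cK$ is orderable or sparse.
\end{center}
The set $\cK_S$ is orderable as soon as the reachable configurations of $S$ are, since the components can be ordered one after the other. This applies to the graph versions of stacks, automatic storage types, and iterated pushdowns in \cite{ev20}, and to the storage types constructed above.

A set $T$ of nodes is \emph{free} for a formula $\chi(x,y)$ with parameters if every binary relation on $T$ is defined on $T$ by $\chi$, for suitable values of the parameters.

\begin{lemma}\label{lm:re}
Let $\cL$ be MSO or CMSO, and let $\chi\in\cL$. Suppose that, for every $m$, some frame in $\cK$ has a set of $m$ nodes at distinct positions that is free for $\chi$. Then every r.e.\ language is $\cL$-definable over~$\cK$.
\end{lemma}

\begin{proof}
Let the Turing machine $M$ accept $L\subseteq A^*$. There is an FO formula $\omega$ about ordered strings with additional binary relations $R_1,\dots,R_r$ such that $\tau\in\Ae^+$ can be expanded to a model of $\omega$ if and only if $\tau\in we^*$ for some $w$ that $M$ accepts in fewer than $|\tau|$ steps. The relations give the contents of each cell at each time.

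Let $\varphi$ assert the existence of a nonempty set $T$ of nodes at distinct positions, and of $r$ tuples of parameters, such that all other positions carry $e$ and $\omega$ holds on $T$. Here $T$ is ordered by $\Ae$-paths, the letter of a node is that of its outgoing $\Ae$-edges, and $R_j$ is defined by $\chi$ with the $j$th tuple. If $g\models\varphi$, then $\mu_e(\tr(g))\in L$, whichever relations the parameters define. Conversely, for $w\in L$ take a large enough free set, write $w$ at its first $|w|$ positions, and write $e$ everywhere else.
\end{proof}

\subsection{Narrow Cuts}

For disjoint node sets $P,Q$ of a graph, a \emph{$(P,Q)$-cut} is a node set $X$ that contains $P$ and avoids $Q$. Its sides are $X$ and the complement of $X$. Two nodes on the same side are \emph{equivalent} if, for every $\gamma\in\Gamma$, they have the same incoming and outgoing $\gamma$-neighbours on the other side. The \emph{width} of $X$ is the number of equivalence classes. We call $\cK$ \emph{narrow} if there are $\ell$ and $K$ such that every frame in $\cK$ with $n\ge1$ has, for each $i\in[n+1]$, a $(V_{\le i},V_{>i+\ell})$-cut of width at most $K$.

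\begin{lemma}\label{lm:narrow}
If $\cK$ is narrow and CMSO-definable, then every language that is CMSO-definable over $\cK$ is regular.
\end{lemma}

\begin{proof}
It suffices to show that $\tr(G)$ is regular for each definable $G\subseteq\cK[A]$ whose graphs have nonempty traces. Choose $q$ such that membership in $G$ depends only on the $q$-type.

Let $g\in G$ and $\tr(g)=uv$. Put $i=|u|+1$ and choose a cut $X$ as in the definition of narrowness. Give the nodes of $V_j$ the \emph{level} $j-i$. Colour each node by its side, by the number in $[K]$ of its equivalence class, and by its level if that lies between $0$ and $\ell+1$. Every $\Ae$-edge that crosses the cut joins two levels in this range. Hence $g$ is glued from its two coloured sides, the second of which may be empty. The \emph{signature} of $(g,u,v)$ consists of the $q$-types of the sides, the table of the crossing edges, and the first $\ell+1$ letters of $v$ (all of $v$, if it is shorter). There are finitely many signatures.

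Suppose that $(g,u,v)$ and $(g',u',v')$ have the same signature. Glue the first side of $g$ to the second side of $g'$. The resulting graph $g''$ is in $G$ by Proposition~\ref{pro:glue}. Let its nodes keep their levels. The same colours occur on the first sides of $g$ and $g'$, so the levels of $g''$ are $-|u|,\dots,|v'|$, and its $\Ae$-edges join each level completely to the next. The edges leaving negative levels spell $u$. The others spell $v'$, because those that involve the first side start at a level at most $\ell$, where $v$ and $v'$ agree. Thus $uv'\in\tr(G)$.

It follows that $\{(u,v)\mid uv\in\tr(G)\}$ is a finite union of Cartesian products, one for each signature. So $\tr(G)$ has finitely many left quotients and is regular.
\end{proof}

\subsection{Wide Cuts}

If all cuts between $P$ and $Q$ are wide, then a fixed formula can carry much information from $P$ to $Q$. To state this we use an undirected graph $\hat g$. For every node $v$ of $g$ it has the \emph{copies} $v$, $v_\gamma^+$, and $v_\gamma^-$, for $\gamma\in\Gamma$. Its edges are all $\{v,v_\gamma^+\}$ and $\{v,v_\gamma^-\}$, and $\{u_\gamma^+,v_\gamma^-\}$ for every $\Gamma$-edge $(u,\gamma,v)$ of $g$. A set of nodes of $\hat g$ is a tuple of sets of nodes of $g$, so formulas about $g$ can speak about $\hat g$.

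A \emph{trail} from $P$ to $Q$ is a sequence of nodes of $\hat g$ that starts in $P$, ends in $Q$, and has consecutive nodes at distance at most 2. We view sets as vectors over the field with two elements, and take ranks over that field.

\begin{lemma}\label{lm:link}
Let $\cL$ be admissible for $\cK$. There is a formula $\sigma(U)\in\cL$ with parameters, where $U$ ranges over sets of nodes of $\hat g$, such that for every $k\ge1$ there is a $K$ with the following property. If $g\in\cK$ and all $(P,Q)$-cuts of $g$ have width greater than $K$, then, for suitable parameters, the sets that satisfy $\sigma$ form a vector space $\cU$ of dimension at least $k$, and every nonempty $U\in\cU$ contains a trail from $P$ to~$Q$.
\end{lemma}

\begin{proof}
Let $B$ be the adjacency matrix of $\hat g$, and let $r(X,Y)$ be the rank of its submatrix $B[X,Y]$. The rank of a cut $X$ of $\hat g$ is $r(X,\overline X)$, where $\overline X$ is the complement of $X$. Put $K=2(k+2^{4|\Gamma|k})$.

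\smallskip\noindent
\textbf{Statement 1.} Every $(P,Q)$-cut of $\hat g$ has rank at least $k$.

Suppose that $\hat X$ has smaller rank, and let $X$ be its restriction to the nodes of $g$. Call $v$ \emph{split} if it has copies on both sides. The rows of the split nodes $v\in X$ in the matrix of the cut have disjoint nonempty supports, so there are at most $k$ such nodes. The same holds on the other side. The equivalence class of an unsplit node $u\in X$ is determined by the rows of its $2|\Gamma|$ copies $u^\pm_\gamma$, each of which has at most $2^k$ possible values, and by its edges to and from the split nodes outside $X$. So $X$ contains at most $k+2^{4|\Gamma|k}$ classes. By symmetry $X$ has width at most $K$, a contradiction.

\smallskip
Suppose first that $\cK$ is sparse. If a node set $T$ meets all paths from $P$ to $Q$ in $\hat g$, then there is a $(P,Q)$-cut all of whose crossing edges have an end in $T$. Its rank is at most $|T|$. By Statement~1 and Menger's theorem, $\hat g$ has $k$ disjoint paths from $P$ to $Q$. The graphs $\hat g$ are sparse too, so the edge set of these paths can be encoded by parameters. Let $\sigma(U)$ say that $U$ is the union of some of the paths.

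In the remaining cases parity is expressible. Let $W$ be the set of nodes of $\hat g$ outside $P\cup Q$. The next statement is the form of the linking theorem that we need.

\smallskip\noindent
\textbf{Statement 2.} Let a matrix have rows $P\cup W$ and columns $Q\cup W$, where $W$ is disjoint from $P$ and $Q$. If $r(P\cup X,Q\cup(W\setminus X))\ge k$ for all $X\subseteq W$, then $r(P\cup Z,Q\cup Z)\ge|Z|+k$ for some $Z\subseteq W$.

We use induction on $|W|$, the case $W=\emptyset$ being trivial. Let $w\in W$ and $W'=W\setminus\{w\}$. We are done if the hypothesis holds for $(P,Q,W',k)$ or for $(P\cup\{w\},Q\cup\{w\},W',k+1)$. Otherwise there are $X,Y\subseteq W'$ with
\[
r\bigl(P\cup X,\,Q\cup(W'\setminus X)\bigr)+r\bigl(P\cup Y\cup\{w\},\,Q\cup(W\setminus Y)\bigr)\le2k-1.
\]
Apply the rank inequality $r(R_1,C_1)+r(R_2,C_2)\ge r(R_1\cup R_2,C_1\cap C_2)+r(R_1\cap R_2,C_1\cup C_2)$. Its right-hand side consists of the ranks in the hypothesis for $X\cup Y\cup\{w\}$ and for $X\cap Y$. It is therefore at least $2k$, a contradiction.

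\smallskip
Choose $Z$ as in Statement~2 and minimal under inclusion. In $B[P\cup Z,Q\cup Z]$, the rows indexed by $Z$ are independent. Otherwise we could delete a dependent row together with the column of the same name, lowering the rank by at most one. The same holds for the columns. Extend them to a row basis $P'\cup Z$ and a column basis $Q'\cup Z$. Then $|P'|=|Q'|\ge k$, and $N=B[P'\cup Z,Q'\cup Z]$ is nonsingular.

For $D\subseteq Z$, let $I_D$ have entry 1 at $(z,z)$ for $z\in D$, and 0 elsewhere. By multilinearity,
\[
\det(N+I_D)=\sum_{Y\subseteq D}\det B\bigl[P'\cup(Z\setminus Y),\,Q'\cup(Z\setminus Y)\bigr]=\det N=1,
\]
since the terms with $Y\ne\emptyset$ vanish by the minimality of $Z$. Moreover, $\det(B[Z,Z]+I_D)$ is a multilinear polynomial in the characteristic vector of $D$, in which the product of all variables has coefficient~1. So we can fix $D$ such that $B[Z,Z]+I_D$ is nonsingular too.

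With the parameters $P',Q',Z,D$, let $\sigma(U)$ say that $U\subseteq P'\cup Z\cup Q'$ and that, for every $v\in Q'\cup Z$,
\begin{equation}\label{eq:parity}
v\text{ has an odd number of neighbours in }U\setminus Q'\quad\Longleftrightarrow\quad v\in U\cap(Q'\cup D).
\end{equation}
This says that the product of the row vector $U\setminus Q'$ with $N+I_D$ is $U\cap Q'$ on $Q'$ and zero on $Z$. So the solutions form a vector space $\cU$. As $N+I_D$ is nonsingular, $U\mapsto U\cap Q'$ is a bijection from $\cU$ to the subsets of $Q'$, and $\dim\cU\ge k$. As $B[Z,Z]+I_D$ is nonsingular, a solution that avoids $P'$ avoids $Z$, and hence is empty. Thus every nonempty solution meets both $P$ and $Q$.

Finally, let $U\in\cU$ be nonempty, and let $U_0$ be the set of nodes that can be reached from $U\cap P$, inside $U$, by steps of distance at most 2. Equation \eqref{eq:parity} involves only $v$ and its neighbours, and these nodes cannot meet both $U_0$ and $U\setminus U_0$. Hence $U_0$ is a nonempty solution, and so it meets $Q$.
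\end{proof}

\begin{lemma}\label{lm:match}
In the situation of Lemma~\ref{lm:link}, suppose that linear orders on $P$ and $Q$ are given by formulas of $\cL$. Then a formula of $\cL$ with parameters, which depends only on these formulas and $\sigma$, defines an injection from at least $k$ nodes of $P$ into $Q$.
\end{lemma}

\begin{proof}
For nonempty $U\in\cU$ let $a(U)=\min(U\cap P)$ and $b(U)=\min(U\cap Q)$. Restriction to $P$ is injective on $\cU$, so by Gaussian elimination $a$ takes $\dim\cU$ values. For each such value $p$ let $f(p)=\max\{b(U)\mid a(U)=p\}$. This function is definable. Suppose that $p<p'$ and $f(p)=f(p')$, with the maxima attained by $U$ and $U'$. Then $a(U+U')=p$ and $b(U+U')>f(p)$, a contradiction.
\end{proof}

\section{Unrestricted Set Quantifiers}

\subsection{String-like Graphs}

In a string-like graph, whatever passes from the early components to the late ones is visible in every two consecutive components in between. Each such pair of components can therefore store a row of a matrix.

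\begin{theorem}\label{thm:dichotomy}
Let $S$ be an MSO graph storage type. Either all languages that are CMSO-definable over $S$ are regular, or they are exactly the r.e.\ languages. If $\cK_S$ is orderable or sparse, then the same holds for MSO logic.
\end{theorem}

\begin{proof}
If $\cK_S$ is narrow, then Lemma~\ref{lm:narrow} applies. Suppose that it is not. Fix $m$, and take $K$ from Lemma~\ref{lm:link} for $k=m$. There are $g\in\cK_S$ and $i$ such that all cuts between $P=V_{\le i}$ and $Q=V_{>i+2m}$ have width greater than $K$. In particular $Q\ne\emptyset$. Let $\cU$ be the space given by the lemma.

For $j\in[m]$, let $H_j$ be the set of copies of the nodes of $V_{i+2j-1}\cup V_{i+2j}$. A step of a trail changes the index of the component by at most 2, so every trail from $P$ to $Q$ meets $H_j$. Hence $U\mapsto U\cap H_j$ is injective on $\cU$. Equivalently, the linear functionals ``$p\in U$'' with $p\in H_j$ span the dual space of $\cU$. Since $\dim\cU\ge m$, we can successively choose $p_1\in H_1,\dots,p_m\in H_m$ whose functionals are independent.

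Now let $R\subseteq[m]\times[m]$. By independence, for every $j$ there is a $U_j\in\cU$ such that, for all $j'\in[m]$, $p_{j'}\in U_j$ if and only if $(j,j')\in R$. Put $Y=\bigcup_j(U_j\cap H_j)$. By injectivity,
\[
(j,j')\in R\quad\Longleftrightarrow\quad\exists U\,\bigl(\sigma(U)\ \wedge\ U\cap H_j=Y\cap H_j\ \wedge\ p_{j'}\in U\bigr).
\]
Choose $x_j\in V_{i+2j-1}$. The set $H_j$ is definable from $x_j$, and $p_j$ is the only element of $\{p_1,\dots,p_m\}$ in $H_j$. So the right-hand side is a formula $\chi(x_j,x_{j'})$ that does not depend on $m$. Its parameters are $Y$, $\{p_1,\dots,p_m\}$, and those of $\sigma$. The set $\{x_1,\dots,x_m\}$ is free for $\chi$, and Lemma~\ref{lm:re} completes the proof.
\end{proof}

In particular, if $S$-REC contains a nonregular language, then replacing $\cin$ by $\in$ in Theorem~\ref{thm:bet}(4) yields all r.e.\ languages. The next corollary shows that another choice of $S'$ does not help.

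\begin{corollary}\label{cor:exact}
For a storage type $S$ the following are equivalent:
\begin{enumerate}
\item $S$-REC is the class of CMSO-definable languages over some MSO graph storage type;
\item $S$-REC is the class of MSO-definable languages over some MSO graph storage type $S'$ for which $\cK_{S'}$ is orderable or sparse;
\item $S$-REC contains only regular languages, or it is the class of r.e.\ languages.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, (1) and (2) each imply (3). If $S$-REC is the class of r.e.\ languages, then the storage type $S'$ of Section~\ref{sec:bet} witnesses both (1) and (2).

If $S$-REC contains only regular languages, then $\cB(S)$ is regular and prefix-closed. It is therefore the set of behaviours of a storage type with finitely many configurations, which by Theorem~\ref{thm:computable} we may take to be an MSO graph storage type $S'$. Then $\cK_{S'}$ is sparse and narrow. If $\cB(S)$ is infinite, it contains strings of every length, and both the $S$-recognizable and the definable languages are all the regular languages. Otherwise both are the languages whose strings are no longer than the longest behaviour.
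\end{proof}

\subsection{Other Extensions of Strings}

By Corollary~\ref{cor:exact}, string-like graphs fail for the pushdown, although strings with a matching succeed \cite{lst94}. We now ask what other graphs can achieve. A frame is \emph{linear} if its sets $V_i$ are singletons, so that it is an arbitrary graph with a distinguished path. Examples are strings with additional edges, and ordered trees with a path through their leaves. Both are orderable.

We need two known results. The first is the connection between bounded width and the multiple context-free languages of \cite{smfk91}. The graphs of clique-width at most $k$ in a CMSO-definable set are the image of a regular tree language under an MSO transduction \cite[Chapter~7]{ce12}. The string languages that are such images are those generated by context-free hypergraph grammars, which are the multiple context-free languages \cite{ce12,eh91,wei92}; see also \cite{abssz25}. Hence:

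\begin{proposition}\label{pro:mcf}
If $\cK$ consists of linear frames and $G\subseteq\cK[A]$ is CMSO-definable, then for every $k$ the language $\{\mu_e(\tr(g))\mid g\in G\text{ has clique-width at most }k\}$ is multiple context-free.
\end{proposition}

The second is that, from any set of graphs of unbounded clique-width, one MSO transduction with parity produces all square grids \cite{co07}. For sparse graphs parity is not needed \cite{see91,cou03}. (Labeled directed graphs reduce to undirected ones by the encoding $\hat g$, applied to all edge labels.) Every binary relation on the diagonal of a grid is encoded by a set of grid nodes. A fixed fraction of the diagonal comes from a single copy of the input graph. Translating formulas back through the transduction therefore gives:

\begin{proposition}\label{pro:grid}
Let $\cL$ be admissible for a set $\cK$ of linear frames, and let $\cK'\subseteq\cK$ have unbounded clique-width. Then, for some $\chi\in\cL$, the graphs of $\cK'$ have arbitrarily large sets that are free for $\chi$.
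\end{proposition}

Let $\mathrm{COPY}=\{w\$w\mid w\in\{0,1\}^*\}$ and $\mathrm{PAL}=\{w\$w^{\mathrm R}\mid w\in\{0,1\}^*\}$, where $w^{\mathrm R}$ is the reverse of~$w$.

\begin{theorem}\label{thm:trichotomy}
Let $\cL$ be admissible for a set $\cK$ of linear frames. Exactly one of the following holds for the languages that are $\cL$-definable over $\cK$:
\begin{enumerate}
\item all of them are regular;
\item all of them are multiple context-free, and $\mathrm{COPY}$ or $\mathrm{PAL}$ is among them;
\item they are exactly the r.e.\ languages.
\end{enumerate}
\end{theorem}

\begin{proof}
The three cases exclude each other, so it suffices to prove two statements.

\smallskip\noindent
\textbf{Statement 1.} If a nonregular language is definable, then so is $\mathrm{COPY}$ or $\mathrm{PAL}$.

By Lemma~\ref{lm:narrow}, $\cK$ is not narrow. So for every $K$ there are a frame with path $v_1,\dots,v_{n+1}$ and an index $i$ such that all cuts between $P=\{v_1,\dots,v_i\}$ and $Q=\{v_{i+1},\dots,v_{n+1}\}$ have width greater than $K$. By Lemma~\ref{lm:match}, one formula defines arbitrarily large partial injections from $P$ to $Q$. A further parameter restricts such an injection to any subset of its domain. We discard the pairs that involve $v_i$ or $v_{n+1}$. By the Erd\H os-Szekeres theorem we then get increasing injections of every size, or decreasing injections of every size.

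In the first case consider the following closed formula. The trace contains exactly one $\$$, and for some parameters our formula defines an increasing, letter-preserving bijection from the positions with a letter $0$ or $1$ before the $\$$ to those after it. Every model yields a string of $\mathrm{COPY}$. Every such string is obtained by writing $\$$ at position $i$, the two halves on the domain and range of an injection of the right size, and $e$ elsewhere. The second case gives $\mathrm{PAL}$ in the same way.

\smallskip\noindent
\textbf{Statement 2.} If a language that is not multiple context-free is definable, then every r.e.\ language is definable.

Let the language be $\mu_e(\tr(G))$, where $G\subseteq\cK[A]$ and membership in $G$ depends only on the $q$-type. For every nonempty $\tau\in\tr(G)$ choose $g_\tau\in G$ with trace $\tau$ and with as few nodes as possible. By Proposition~\ref{pro:mcf}, the graphs $g_\tau$ have unbounded clique-width. So do their frames, since relabeling the path is an MSO transduction. By Proposition~\ref{pro:grid} they have arbitrarily large sets that are free for one formula $\chi$. We have to move these sets onto the path.

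For every $K$ there is a number $b(K)$ such that each cut $X$ of $g_\tau$ that avoids the path and has width at most $K$ has at most $b(K)$ nodes. To see this, colour the nodes by their equivalence classes. Replace the subgraph induced by $X$ with a smallest coloured graph over $(\Sigma,\Gamma)$ of the same $q$-type, and glue it in by the same table. By Proposition~\ref{pro:glue} the new graph is in $G$, and its trace is still $\tau$. By the minimality of $g_\tau$, the replacement is no smaller than $X$. As there are finitely many $q$-types, $|X|$ is bounded.

Fix $m$, and take $K$ from Lemma~\ref{lm:link} for $k=m+1$. Choose $g_\tau$ with a free set $T$ of more than $b(K)+m$ nodes, and let $Q$ be the node set of its path. If $|T\cap Q|>m$, then $T$ already contains $m$ nodes at distinct positions. Otherwise $P=T\setminus Q$ has more than $b(K)$ nodes, so every $(P,Q)$-cut has width greater than $K$. The path orders $Q$, and $\chi$ orders $P$ because $P$ is free. By Lemma~\ref{lm:match}, a fixed formula defines an injection $f$ from at least $m+1$ nodes of $P$ into $Q$. The range of $f$ is free for
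\[
\chi'(x,y)=\exists p,p'\,\bigl(f(p)=x\wedge f(p')=y\wedge\chi(p,p')\bigr),
\]
where the last occurrence of $\chi$ has its own parameters. This range contains $m$ nodes at distinct positions.

One of $\chi$ and $\chi'$ thus works for infinitely many $m$, and hence for all $m$. Lemma~\ref{lm:re} completes the proof.
\end{proof}

\begin{corollary}\label{cor:none}
None of the following is the class of languages definable over a set of linear frames in an admissible logic: the one-counter languages, the one-way stack languages, and, for any $n\ge2$, the languages of $n$-iterated pushdown automata.
\end{corollary}

\begin{proof}
The one-counter languages include nonregular languages, but neither $\mathrm{COPY}$ nor $\mathrm{PAL}$ \cite{ber79}. The other classes consist of decidable languages \cite{ggh67,dam82}. They contain $\{a^{j^2}\mid j\ge1\}$ or $\{a^{2^j}\mid j\ge0\}$, whereas multiple context-free languages are semilinear \cite{smfk91}.
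\end{proof}

Thus, in the hierarchy of iterated pushdowns, the classical theorem (for $n=0$) and the theorem of \cite{lst94} (for $n=1$) are the only cases in which such a characterization exists.

\section{Conclusion}

The theorem of Engelfriet and Vogler applies, up to isomorphism, exactly to the computable storage types. Its string version extends exactly to the enumerable storage types, and it then tolerates full first-order access to the graphs. With unrestricted CMSO logic, string-like graphs characterize $S$-REC only if that class consists of regular languages or of all r.e.\ languages.

We have not settled the negative results for MSO logic without counting on graphs that are neither orderable nor sparse. In Theorem~\ref{thm:dichotomy}, parity is used only in equation~\eqref{eq:parity}; Theorem~\ref{thm:trichotomy} also uses it in Proposition~\ref{pro:grid}. Theorem~\ref{thm:trichotomy} also relies on the freedom to change the input letters, which string-like graphs have by definition. We do not know whether a version of it holds when the permitted extensions of a string depend on its letters.

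\end{document}
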